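\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\ot}{\otimes}
\newcommand{\otm}{\otimes_{\mathrm{M}}}
\newcommand{\schur}{\boldsymbol{\cdot}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
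\newcommand{\dyad}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[Cocycles from a single time step]
{Reconstruction of quantum stochastic cocycles\\ from a single time step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Lindsay--Wills characterisation of the
families of semigroups associated with quantum stochastic cocycles.
Normalising a finite matrix of the semigroups by a Gram matrix of
coherent vectors produces one step of a quantum random walk. The
semigroup law makes the matrix elements of the walk eventually constant
as time is subdivided, so the walks converge to a cocycle whenever the
steps are completely contractive. This one construction covers
completely positive contraction cocycles on operator systems and
$C^*$-algebras, completely contractive cocycles on operator spaces, and
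contraction cocycles on Hilbert spaces. It also removes the auxiliary
positive matrices from the known criteria.
\end{abstract}

\maketitle

\section*{Introduction}

A quantum stochastic cocycle on Fock space is determined by its matrix
elements between coherent vectors of constant functions, and these form
one-parameter semigroups (\cite{LP}, \cite{LW1}). It is natural to ask
which families of semigroups occur. Accardi and Kozyrev addressed the
question for unital completely positive cocycles with one-dimensional
noise (\cite{AK}), and Lindsay and Wills answered it for arbitrary noise
and several classes of cocycle (\cite{LW4}). Their central result is a
reconstruction theorem for completely positive contraction cocycles on
an operator system, from which they proceed to $C^*$-algebras, operator
spaces and Hilbert spaces. Applications may be found in \cite{LW3}
and~\cite{LW5}.

In \cite{LW4} the cocycle is first defined as a sesquilinear form on an
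exponential domain. The form is bounded by propagating a Schur-product
inequality along a partition of time, and complete positivity and
contractivity are then recovered from a separate analysis. For nonunital
$C^*$-algebras the construction is repeated with a different iteration.
For operator spaces an auxiliary unital cocycle is built on Paulsen's
$2\times2$ operator system, and a corner is extracted. Necessity of the
conditions is obtained by perturbing a lifted cocycle with Weyl
operators.

The observation of the present paper is that the hypotheses need only be
used on a single time interval. Let $(\cP^{x,y})$ be the given
semigroups, let $F$ be a finite set of indices, and let $G$ be the Gram
matrix of the corresponding coherent vectors on $[0,t[$. If there is a
cocycle $k$, then
\[
a\mapsto G^{-1/2}\,[\cP^{x,y}_t(a)]_{x,y\in F}\,G^{-1/2}
\]
is the compression of $k_t$ to the span of those vectors, written in an
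orthonormal basis. Conversely, composing these maps along partitions
gives a net whose matrix elements are eventually constant, and its limit
is the cocycle (Theorem~\ref{step}). There is no inequality to
propagate, since complete contractivity and complete positivity are
preserved by composition and by limits. Each characterisation is thereby
reduced to a few lines about finite matrices at a fixed time.

Theorems~\ref{system}, \ref{algebra}, \ref{space} and~\ref{operator}
below contain Theorems 5.4, 5.7, 5.10 and~5.11 of \cite{LW4}
respectively, in the numbering of the arXiv version. The other three
theorems of that paper are deduced in the last section. As there, no
continuity in time is assumed, and the Hilbert spaces need not be
separable. No result of \cite{LW4} is used, and the two known facts
about Fock space and cocycles on which we rely are proved in
Section~\ref{cocycles}.

The closest earlier argument is that of Bhat and Mukherjee, who lift a
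morphism of inclusion systems to the generated product systems by taking
a weak limit of tensor products over partitions (\cite{BM},
Theorem~11). Such limits go back to \cite{BS} and \cite{BBLS}. Our
construction is an analogue of theirs in which the tensor product is
replaced by composition over an initial space. That composition is the
usual one for quantum random walks, whose convergence to cocycles has
been studied under scaling hypotheses on the step (\cite{AP},
\cite{Bel}, \cite{BGL}). What we add is the choice of a step for which
the approximation is exact, and the derivation of the Lindsay--Wills
theorems from it. Another characterisation of operator cocycles, due to
Liebscher (\cite{Lie}), is reported in \cite{LW4}; we have not compared
it with ours.

\bigskip\noindent
\emph{General notational conventions.}
Inner products are conjugate linear on the left. Operator spaces are
norm-closed subspaces of some $B(\init;\init')$. We write CB, CC and CP
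for completely bounded, completely contractive and completely positive,
and CPC for CP and contractive. The entrywise action of a linear map
$\phi$ on $n\times n$ matrices is $\phi^{(n)}$. Scalar matrices, and
operators between noise spaces, are identified with their ampliations;
thus $\phi^{(n)}(\la A\mu)=\la\phi^{(n)}(A)\mu$ for
$\la,\mu\in\Mat_n(\Comp)$. The Schur (entrywise) product is denoted
$\schur$, standard basis vectors $\delta^i$, and a square matrix with
every entry equal to $1$ is denoted $\square$.

\section{Matrix spaces}

This section fixes the language in which cocycles are defined. We need
one fact about CP maps: for such a map $\phi$ on an operator system or
$C^*$-algebra $\V$,
\begin{equation}\label{cpnorm}
\norm{\phi}_{\mathrm{cb}}=\sup\{\norm{\phi(a)}:a\in\V,\ 0\les a\les I\}.
\end{equation}
In the unital case this is \cite{Pau}, Proposition~3.6. The nonunital
case follows by applying that to the maps $\phi(e\,\cdot\,e)$ on the
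unitisation, with $e$ running through an approximate unit.

Let $\V$ be an operator space in $B(\init;\init')$ and $\Hil$ a Hilbert
space. For $e\in\Hil$ let $E_e$ be the operator $u\mapsto u\ot e$, and
for $T\in B(\init\ot\Hil;\init'\ot\Hil)$ put $T^{d,e}:=E_d^*TE_e$. The
\emph{matrix space} $\V\otm B(\Hil)$ consists of those $T$ whose
components $T^{d,e}$ all lie in $\V$ (\cite{LW2}). As $\V$ is closed, it
is enough to check this for $d$ and $e$ in a total set. For a map $\phi$
with values in the matrix space, put $\phi^{d,e}(a):=\phi(a)^{d,e}$.

Given CB maps $\phi:\V\to\V\otm B(\Hil)$ and $\psi:\V\to\V\otm B(\Kil)$,
we write $\phi\bullet\psi$ for the composite
$(\phi\otm\id)\circ\psi$ which appears in the definition of a cocycle.
It is the map $\V\to\V\otm B(\Hil\ot\Kil)$ determined by
\begin{equation}\label{bullet}
(\phi\bullet\psi)^{d\ot d',\,e\ot e'}=\phi^{d,e}\circ\psi^{d',e'}.
\end{equation}
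Our construction involves only the case $\psi=U\theta(\cdot)U^*$, where
$\theta$ maps $\V$ to $\Mat_n(\V)$ and $U:\Comp^n\to\Kil$ is an isometry.
Then
\begin{equation}\label{finite}
\phi\bullet\psi=U\,(\phi^{(n)}\circ\theta)(\cdot)\,U^*,
\end{equation}
since both sides send $a$ to
$\sum_{i,j}\phi(\theta(a)_{ij})\ot\dyad{U\delta^i}{U\delta^j}$. In
particular $\phi\bullet\psi$ is CC, or CP, if $\phi$ and $\theta$ are.

For operators $X\in B(\init\ot\Hil)$ and $Y\in B(\init\ot\Kil)$, let
$X\bullet Y$ be the product of their ampliations to
$\init\ot\Hil\ot\Kil$, in that order. In parallel with~\eqref{bullet},
\begin{equation}\label{opbullet}
(X\bullet Y)^{d\ot d',\,e\ot e'}=X^{d,e}\,Y^{d',e'}.
\end{equation}

\section{Quantum stochastic cocycles}\label{cocycles}

From now on $\noise$ is a Hilbert space and $\T$ is a total subset of
$\noise$ containing $0$.

\subsection*{Fock space}

Let $\Fock_t$ be the symmetric Fock space over $L^2([0,t[;\noise)$, with
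$\Fock_0=\Comp$. The exponential vectors $\varepsilon(f)$ are total and
linearly independent, and
$\ip{\varepsilon(f)}{\varepsilon(g)}=e^{\ip fg}$. Their normalisations
are the coherent vectors $\varpi(f)$. We identify $\Fock_r\ot\Fock_t$
with $\Fock_{r+t}$ through
$\varpi(f)\ot\varpi(f')=\varpi(f\frown f')$, where $f\frown f'$ is $f$
followed by the translate of $f'$ to $[r,r+t[$. Let $\Step_t$ be the set
of right-continuous $\T$-valued step functions on $[0,t[$.

The next result is due to Parthasarathy and Sunder (\cite{PS}) and to
Skeide (\cite{Ske}). The approach through convex combinations is
Skeide's.

\begin{lemma}\label{total}
The set $\{\varpi(f):f\in\Step_t\}$ is total in $\Fock_t$.
\end{lemma}

\begin{proof}
Let $\xi$ be orthogonal to it, and put $\Phi(f)=\ip{\xi}{\varepsilon(f)}$.
On bounded sets $\Phi$ is a uniform limit of linear combinations of the
functions $e^{\ip{g}{\cdot}}$. It is therefore weakly continuous on
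bounded sets, and entire on finite-dimensional subspaces.

Take $f_0=0$, $f_1,\dots,f_n\in\Step_t$, and positive $p_0,\dots,p_n$
with sum $1$. Cut $[0,t[$ into $N$ equal intervals, cut each of these in
the ratios $p_0:\dots:p_n$, and let $g_N$ equal $f_i$ on the $i$th
pieces. Then $(g_N)$ is a bounded sequence in $\Step_t$ converging
weakly to $\sum p_if_i$. Hence the entire function
$z\mapsto\Phi(\sum_{i=1}^nz_if_i)$ vanishes on an open simplex in
$\mathbb{R}^n$, and so on $\Comp^n$. The span of $\Step_t$ is dense in
$L^2([0,t[;\noise)$, so $\Phi=0$ and $\xi=0$.
\end{proof}

\subsection*{Cocycles and their semigroups}

A \emph{process} on $\V$ is a family of CB maps
$k_t:\V\to\V\otm B(\Fock_t)$, $t\ges0$. It is a \emph{cocycle} if
\[
k_0=\id_\V\quad\text{and}\quad k_{r+t}=k_r\bullet k_t\qquad(r,t\ges0).
\]
This is the identity $k_{r+t}=\widehat{k}_r\circ\sigma_r\circ k_t$ of
\cite{LW4}: we have omitted the identity operator on the Fock space of
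$[t,\infty[$, and the shift is contained in the identification
$\Fock_r\ot\Fock_t=\Fock_{r+t}$. A process is called CC, CP or unital if
each $k_t$ is. We abbreviate $k_t^{\varpi(f),\varpi(g)}$ to $k_t^{f,g}$.
Taking $f$ and $g$ constant gives the \emph{associated semigroups}
$(k^{x,y}_t)_{t\ges0}$, $x,y\in\noise$, of a cocycle.

Let $\cS=\{\cP^{x,y}:x,y\in\T\}$ be any family of semigroups of linear
maps on $\V$, with $\cP^{x,y}_0=\id_\V$. We say that a cocycle $k$
\emph{realises} $\cS$ if $k^{x,y}_t=\cP^{x,y}_t$ for all $x,y\in\T$ and
$t\ges0$. For $f,g\in\Step_t$, divide $[0,t[$ into consecutive intervals
of lengths $s_1,\dots,s_m$, on the $i$th of which $f$ and $g$ take
constant values $x_i$ and $y_i$, and set
\begin{equation}\label{product}
\cP^{f,g}_t:=\cP^{x_1,y_1}_{s_1}\circ\dots\circ\cP^{x_m,y_m}_{s_m},
\end{equation}
the empty composition being $\id_\V$. By the semigroup law this is
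unchanged by refining the division, so it depends only on $f$ and $g$.
The following is the semigroup decomposition of \cite{LP}
and~\cite{LW1}.

\begin{lemma}\label{decomp}
A process $k$ is a cocycle realising $\cS$ if and only if
$k^{f,g}_t=\cP^{f,g}_t$ for all $t\ges0$ and $f,g\in\Step_t$. There is
at most one such cocycle.
\end{lemma}

\begin{proof}
By \eqref{bullet} and Lemma~\ref{total}, $k$ is a cocycle if and only if
$k_0=\id_\V$ and
\[
k_{r+t}^{f\frown f',\,g\frown g'}=k_r^{f,g}\circ k_t^{f',g'}
\qquad(f,g\in\Step_r,\ f',g'\in\Step_t).
\]
The maps \eqref{product} are the one solution of these relations which
agrees with $\cS$ on constant functions. Uniqueness of $k$ follows from
Lemma~\ref{total}.
\end{proof}

A \emph{left operator cocycle} on $\init$ is a family
$X_t\in B(\init\ot\Fock_t)$ with $X_0=I$ and $X_{r+t}=X_r\bullet X_t$.
The above definitions, and Lemma~\ref{decomp} with its proof, apply to
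these too, with \eqref{opbullet} in place of \eqref{bullet} and
semigroups of bounded operators on $\init$ in place of semigroups
on~$\V$.

\section{Characterisation and reconstruction}

We first reconstruct a cocycle from its one-step maps, and then read off
the characterisations. The family $\cS$ is fixed as above.

\subsection*{One-step maps}

For $t>0$ and a nonempty finite set $F\subset\T$, define
\[
J:\Comp^F\to\Fock_t,\ \ \delta^x\mapsto\varpi(x_{[0,t[}),
\qquad G:=J^*J,\qquad U:=JG^{-1/2},
\]
where $x_{[0,t[}$ is the constant function with value $x$; the
dependence on $F$ and $t$ is suppressed. The Gram matrix $G$ is
invertible because coherent vectors are linearly independent. Thus $U$
is an isometry, and $J^*U=G^{1/2}$. The \emph{one-step maps} of $\cS$
are
\[
\phi^F_t:\V\to\Mat_F(\V),\qquad
a\mapsto G^{-1/2}\,[\cP^{x,y}_t(a)]_{x,y\in F}\,G^{-1/2}.
\]

\begin{thm}\label{step}
The family $\cS$ is realised by a CC cocycle if and only if each
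$\phi^F_t$ is CC. When $\V$ is an operator system or $C^*$-algebra, the
same holds with CPC in place of CC.
\end{thm}

\begin{proof}
If $k$ realises $\cS$ then $J^*k_t(a)J=[\cP^{x,y}_t(a)]_{x,y\in F}$. So
$\phi^F_t=U^*k_t(\cdot)U$, which is CC, or CP, if $k_t$ is.

Conversely, suppose that each $\phi^F_t$ is CC; by \eqref{cpnorm} this
covers the CPC case. Put $j^F_t:=U\phi^F_t(\cdot)U^*$. Since
$J^*U=G^{1/2}$,
\begin{equation}\label{exact}
(j^F_t)^{x,y}=\cP^{x,y}_t\qquad(x,y\in F).
\end{equation}
Fix $t>0$. For a partition $\pi$ of $[0,t[$ into consecutive intervals
of lengths $s_1,\dots,s_m$, define
\[
k^{F,\pi}_t:=j^F_{s_1}\bullet\dots\bullet j^F_{s_m}:
\V\to\V\otm B(\Fock_t),
\]
bracketing from the left. By \eqref{finite} this map is CC, and it is CP
if the one-step maps are. Direct the pairs $(F,\pi)$ by inclusion and
refinement. For $f,g\in\Step_t$, \eqref{bullet} and \eqref{exact} give
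\[
(k^{F,\pi}_t)^{f,g}=\cP^{f,g}_t
\]
as soon as $f$ and $g$ are $F$-valued and constant on the intervals
of~$\pi$.

So, for $a\in\V$, each matrix element of the bounded net
$(k^{F,\pi}_t(a))$ between vectors $u'\ot\varpi(f)$ and $u\ot\varpi(g)$
is eventually constant. Such vectors are total, by Lemma~\ref{total}.
The net therefore has a weak operator limit $k_t(a)$, and
$k_t^{f,g}(a)=\cP^{f,g}_t(a)\in\V$ for all $f,g\in\Step_t$. In
particular $k_t(a)\in\V\otm B(\Fock_t)$. Norm balls and positive cones
are weakly closed, so the linear map $k_t$ is CC, and is CP if the
one-step maps are. With $k_0:=\id_\V$, Lemma~\ref{decomp} shows that $k$
is a cocycle realising $\cS$.
\end{proof}

\begin{rem}
If $\T$ is finite, the proof works with $F=\T$ throughout. For
$d$-dimensional noise one may therefore test a single map
$\V\to\Mat_{d+1}(\V)$ for each $t$.
\end{rem}

\subsection*{Schur-action semigroups}

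The conditions of \cite{LW4} involve tuples $\bfx\in\T^n$, repetitions
being allowed. For these set
\[
\cP^\bfx_t([a_{ij}]):=[\cP^{x_i,x_j}_t(a_{ij})]\quad\text{and}\quad
G^\bfx_t:=\bigl[\ip{\varpi((x_i)_{[0,t[})}{\varpi((x_j)_{[0,t[})}\bigr].
\]
(The matrix $G^\bfx_t$ is written $\varpi^\bfx_t$ there.) Let
$D:\Comp^n\to\Fock_t\ot\Comp^n$ be the isometry
$\delta^i\mapsto\varpi((x_i)_{[0,t[})\ot\delta^i$. Comparing entries, we
see that
\begin{equation}\label{D}
\la\schur G^\bfx_t=D^*\la D\quad\text{and, if $k$ realises $\cS$,}\quad
\cP^\bfx_t=D^*k_t^{(n)}(\cdot)D.
\end{equation}
In the other direction, given $F$ and $m$, let $\bfx$ be the tuple
$(p,x)\mapsto x$ indexed by $\{1,\dots,m\}\times F$. Then, for
$A\in\Mat_m(\V)$,
\begin{equation}\label{amplify}
(\phi^F_t)^{(m)}(A)=G^{-1/2}\,\cP^\bfx_t(A\ot\square)\,G^{-1/2}
\quad\text{and}\quad(I_m\ot\square)\schur G^\bfx_t=I_m\ot G.
\end{equation}
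Below, conditions involving $\bfx$ and $t$ are required to hold for all
$n\ges1$, $\bfx\in\T^n$ and $t\ges0$. In every case the cocycle is
unique, by Lemma~\ref{decomp}.

\subsection*{Completely positive contraction cocycles}

Here is the reconstruction theorem of Lindsay and Wills, with its
converse.

\begin{thm}\label{system}
Let $\V$ be an operator system. Then $\cS$ is realised by a CPC cocycle
$k$ if and only if
\begin{enumerate}
\item[(a)] $\cP^\bfx_t$ is positive, and
\item[(b)] $\cP^\bfx_t(I\ot\square)\les I\ot G^\bfx_t$.
\end{enumerate}
The cocycle is unital if and only if equality always holds in
\textup{(b)}.
\end{thm}

\begin{proof}
By \eqref{amplify}, condition (a) makes $\phi^F_t$ CP, and (b) gives
$\phi^F_t(I)\les I$. So $\phi^F_t$ is CPC, by \eqref{cpnorm}, and
Theorem~\ref{step} provides $k$.

Conversely, given $k$, the identities \eqref{D} yield (a), and also
\begin{equation}\label{unit}
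\cP^\bfx_t(I\ot\la)=D^*(k_t(I)\ot\la)D\les I\ot(\la\schur G^\bfx_t)
\qquad(\la\ges0),
\end{equation}
with equality if $k$ is unital. Taking $\la=\square$ gives (b). Finally,
if equality holds in (b) then
$k^{f,g}_t(I)=\ip{\varpi(f)}{\varpi(g)}I$ for $f,g\in\Step_t$, by
\eqref{product}, and so $k_t(I)=I$.
\end{proof}

\begin{thm}\label{algebra}
Let $\V$ be a $C^*$-algebra on $\init$, not necessarily unital. Then
$\cS$ is realised by a CPC cocycle if and only if, for all
$A\in\Mat_n(\V)$ and $\la\in\Mat_n(\Comp)_+$,
\[
0\les A\les I\ot\la\quad\text{implies}\quad
0\les\cP^\bfx_t(A)\les I\ot(\la\schur G^\bfx_t).
\]
\end{thm}

\begin{proof}
Assume the condition. Taking $\la=\norm{A}I_n$ shows that $\cP^\bfx_t$
is positive, so $\phi^F_t$ is CP by \eqref{amplify}. Taking
$A=a\ot\square$ and $\la=\square$ shows that $\phi^F_t(a)\les I$ when
$0\les a\les I$. Now apply \eqref{cpnorm} and Theorem~\ref{step}.

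Conversely, given $k$, let $0\les A\les I\ot\la$ and put
$\mu=\la+\epsilon I_n$, where $\epsilon>0$. Applying $k_t^{(n)}$ to the
positive contraction $\mu^{-1/2}A\mu^{-1/2}$ shows that
$0\les k^{(n)}_t(A)\les I\ot\mu$. Let $\epsilon\to0$ and use~\eqref{D}.
\end{proof}

\subsection*{Completely contractive cocycles}

If $\la\in\Mat_n(\Comp)$ is positive and invertible then so is
$\la\schur G^\bfx_t$, by \eqref{D}.

\begin{thm}\label{space}
For any operator space $\V$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\cS$ is realised by a CC cocycle.
\item[(ii)] The map
\[
\begin{bmatrix}I\ot\la&A\\B^*&I\ot\mu\end{bmatrix}\mapsto
\begin{bmatrix}I\ot(\la\schur G^\bfx_t)&\cP^\bfx_t(A)\\
\cP^\bfx_t(B)^*&I\ot(\mu\schur G^\bfx_t)\end{bmatrix},
\]
defined for $\la,\mu\in\Mat_n(\Comp)$ and $A,B\in\Mat_n(\V)$, is
positive.
\item[(iii)] For all positive invertible $\la,\mu\in\Mat_n(\Comp)$ and
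all $A\in\Mat_n(\V)$,
\begin{equation}\label{LW}
\bigl\|(\la\schur G^\bfx_t)^{-1/2}\,\cP^\bfx_t(\la^{1/2}A\mu^{1/2})\,
(\mu\schur G^\bfx_t)^{-1/2}\bigr\|\les\norm{A}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(i $\Rightarrow$ iii): By \eqref{D}, the operator on the left of
\eqref{LW} is $D_\la^*k^{(n)}_t(A)D_\mu$, where $D_\la$ is the isometry
$\la^{1/2}D(D^*\la D)^{-1/2}$.

(iii $\Rightarrow$ i): Let $C\in\Mat_m(\V)$ and $\epsilon>0$. With
$\bfx$ as in \eqref{amplify}, take
\[
\la=\mu=I_m\ot(\square+\epsilon I)\quad\text{and}\quad
A=C\ot(\square+\epsilon I)^{-1}\square.
\]
Then $\norm{A}\les\norm{C}$ and
$\la\schur G^\bfx_t=I_m\ot(G+\epsilon I)$, so \eqref{LW} gives
\[
\bigl\|(G+\epsilon I)^{-1/2}\,\cP^\bfx_t(C\ot\square)\,
(G+\epsilon I)^{-1/2}\bigr\|\les\norm{C}.
\]
Letting $\epsilon\to0$ shows that $\phi^F_t$ is CC, and
Theorem~\ref{step} applies.

(ii $\Leftrightarrow$ iii): As in \cite{LW4}, this is a reformulation.
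The map in (ii) is unital so, on adding $\epsilon I$, its positivity
need only be tested on matrices in which $\la$ and $\mu$ are positive
and invertible. Such a matrix is positive precisely when $B=A$ and
$\norm{\la^{-1/2}A\mu^{-1/2}}\les1$. Applying this criterion to the
matrix and to its image turns (ii) into (iii).
\end{proof}

\subsection*{Contraction operator cocycles}

Let $S=\{P^{x,y}:x,y\in\T\}$ be a family of semigroups of bounded
operators on $\init$. Put
\[
P^\bfx_t:=[P^{x_i,x_j}_t]\quad\text{and}\quad
Q^F_t:=G^{-1/2}\,[P^{x,y}_t]_{x,y\in F}\,G^{-1/2}.
\]
Condition (iii) below is that of \cite{LW4}, and (ii) is its one-step
form.

\begin{thm}\label{operator}
The following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is realised by a left cocycle of contractions on $\init$.
\item[(ii)] Each $Q^F_t$ is a contraction.
\item[(iii)] The inequalities \eqref{LW} hold with $\V=B(\Comp;\init)$
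and $\cP^\bfx_t(A)=P^\bfx_t\schur A$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cS$ consist of the semigroups $a\mapsto P^{x,y}_ta$ on
$\V=B(\Comp;\init)$. Its one-step maps are $a\mapsto Q^F_t(a\ot I)$.

(i $\Rightarrow$ iii): If $X$ realises $S$ then
$k_t(a):=X_t(a\ot I)$ is CC, with $k^{f,g}_t(a)=X^{f,g}_ta$. So $k$ is
a cocycle realising $\cS$, by Lemma~\ref{decomp}, and
Theorem~\ref{space} applies.

(iii $\Rightarrow$ ii): The previous proof shows that $\phi^F_t$ is CC.
Applying it entrywise to an isometry $R:\Comp^m\to\init$, viewed as a
row over $\V$, gives $\norm{Q^F_t(R\ot I)}\les1$. Every vector in
$\init\ot\Comp^F$ lies in the range of some such isometry $R\ot I$.

(ii $\Rightarrow$ i): We follow the proof of Theorem~\ref{step}. The
contraction $Y^F_s:=UQ^F_sU^*$ has components $P^{x,y}_s$ for
$x,y\in F$. By \eqref{opbullet}, for $f,g\in\Step_t$ the contractions
\begin{equation}\label{opwalk}
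X^{F,\pi}_t:=Y^F_{s_1}\bullet\dots\bullet Y^F_{s_m}
\end{equation}
have $(f,g)$-component eventually equal to $P^{f,g}_t$. They therefore
converge weakly to a contraction $X_t$ with these components, and $X$ is
a left cocycle realising $S$ by Lemma~\ref{decomp}.
\end{proof}

\section{Positive cocycles and global semigroups}

For completeness we deduce Theorems 5.8, 5.5 and~5.6 of \cite{LW4}, in
that order.

\subsection*{Positive contraction operator cocycles}

\begin{cor}
The family $S$ is realised by a left cocycle of positive contractions if
and only if the operators $P^{x,y}_t$ \textup{(}$x,y\in\T$,
$t\ges0$\textup{)} all commute and $0\les P^\bfx_t\les I\ot G^\bfx_t$.
\end{cor}

\begin{proof}
The inequalities make each $Y^F_s$ a positive contraction. It is a
finite sum of simple tensors with first factors $P^{x,y}_s$, and the
factors in \eqref{opwalk} act on different Fock spaces, so they commute.
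Hence $X^{F,\pi}_t$ and its limit $X_t$ are positive.

Conversely, given $X$, we have $P^\bfx_t=D^*(X_t\ot\square)D$, which
gives the inequalities. The two self-adjoint factors of
$X_r\bullet X_t$ have a self-adjoint product, so they commute. Taking
components gives $P^{x,y}_rP^{x',y'}_t=P^{x',y'}_tP^{x,y}_r$.
\end{proof}

\subsection*{Global semigroups}

Let $\V$ be an operator system and $\cP$ a semigroup on
$\V\otm B(l^2(\T))$, whose elements we view as $\T\times\T$ matrices. It
has \emph{Schur-action} if $\cP_t([a_{xy}])=[\cP^{x,y}_t(a_{xy})]$ for
some maps $\cP^{x,y}_t$, which then form a family $\cS$ of semigroups.
If a cocycle realises $\cS$ then $\cP$ is its \emph{global semigroup}.
Let $G^\T_t$ be the Gram matrix of all the vectors $\varpi(x_{[0,t[})$,
$x\in\T$.

\begin{cor}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\T$ be countable and let $\zeta\in l^2(\T)$ have no zero
coordinate. Then $\cP$ is the global semigroup of a CPC cocycle if and
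only if it is CP, has Schur-action and satisfies
\begin{equation}\label{global}
\cP_t(I\ot\Lambda)\les I\ot(\Lambda\schur G^\T_t)\qquad(t\ges0)
\end{equation}
for $\Lambda=\dyad\zeta\zeta$. The inequality then holds for all
$\Lambda\in B(l^2(\T))_+$.
\item[(b)] For any $\T$, $\cP$ is the global semigroup of a unital CP
cocycle if and only if it is CPC and the two sides of \eqref{global} are
equal for each matrix unit $\Lambda=\dyad{\delta^x}{\delta^y}$.
\end{enumerate}
\end{cor}

\begin{proof}
The norm and positivity of a matrix are determined by its finite
principal submatrices. So boundedness of $\Lambda\schur G^\T_t$, and the
necessity of all the conditions, follow from \eqref{D} and~\eqref{unit}.

If $\cP$ is CP and has Schur-action, then cutting down to $F\times F$
matrices shows that $\phi^F_t$ is CP. In (a), cutting down
\eqref{global} and conjugating by $\diag(1/\zeta^x)_{x\in F}$ gives
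$\phi^F_t(I)\les I$, while in (b) we have $\phi^F_t(I)=I$.
Theorem~\ref{step} now provides the cocycle, and in (b) it is unital by
Theorem~\ref{system}.

It remains to prove Schur-action in (b), which we do by a form of Choi's
multiplicative domain argument (see \cite{Pau}, Chapter~3). Put
$p_x=I\ot\dyad{\delta^x}{\delta^x}$ and let $q$ be $p_x$ or $I-p_x$, so
that $\cP_t(q)\les q$. For a contraction $A$ in the matrix space,
\[
\begin{bmatrix}q&qA\\A^*q&I\end{bmatrix}\ges0,\quad\text{and hence}\quad
\begin{bmatrix}q&\cP_t(qA)\\\cP_t(qA)^*&I\end{bmatrix}\ges0.
\]
Thus $(I-q)\cP_t(qA)=0$. The two choices of $q$ together give
$p_x\cP_t(A)=\cP_t(p_xA)$. Using adjoints, we conclude that
$p_x\cP_t(A)p_y=\cP_t(p_xAp_y)$, so the $(x,y)$-entry of $\cP_t(A)$
depends only on that of $A$.
\end{proof}

\end{document}
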